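\documentclass[a4paper, 11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\lvert\log\eps\rvert}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\Vg}{\,\mathrm{vol}_g}
\newcommand{\intr}{\mathrm{intr}}
\newcommand{\extr}{\mathrm{extr}}
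\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vortex motion on surfaces via inner variations]{Vortex motion for the extrinsic Ginzburg-Landau flow on surfaces via inner variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canevari and Segatti proved that the vortices of the extrinsic Ginzburg-Landau flow for tangent vector fields on a closed surface $M\subseteq\R^3$ follow, in a weak sense, the gradient flow of a renormalized energy coupled with an elliptic equation for a phase. We give a short proof of their theorem. The bounds on the velocity of the vortices and on the slope of the renormalized energy both come from one inner variation formula in isothermal coordinates. The only results of Ginzburg-Landau theory that we quote are static ones. The proof needs no product estimate, no expansion of the Green function and no explicit formula for the gradient of the renormalized energy.
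\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

This paper gives a new proof of the main theorem of~\cite{CS}, on the motion of Ginzburg-Landau vortices on an embedded surface. Let $M\subseteq\R^3$ be a smooth, closed, connected, oriented surface, with induced metric~$g$, Levi-Civita connection~$D$, Gauss curvature~$\kappa$ and shape operator~$\Sh$. For a tangent vector field~$u$ we set
\[
 V_\eps(u):=\frac{(1-\abs{u}^2)^2}{4\eps^2},\qquad
 e_\eps(u):=\frac12\abs{Du}^2+\frac12\abs{\Sh u}^2+V_\eps(u),
\]
and $F^\extr_\eps(u):=\int_M e_\eps(u)\Vg$. This energy arises in the modelling of nematic shells. Dropping the term $\frac12\abs{\Sh u}^2$ gives the intrinsic energy $F^\intr_\eps\le F^\extr_\eps$. With $\Delta_g:=-D^*D$, the rescaled gradient flow of $F_\eps^\extr$ on $M\times(0,T)$ is
\begin{equation}\label{flow}
 \frac{\partial_t u_\eps}{\Le}-\Delta_g u_\eps+\Sh^2u_\eps
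 +\frac{1}{\eps^2}(\abs{u_\eps}^2-1)u_\eps=0,\qquad u_\eps(0)=u_\eps^0 .
\end{equation}

Vortices are detected by the current and the vorticity,
\[
 j(u):=(Du,\,iu),\qquad \omega(u):=\d j(u)+\kappa\Vg,
\]
where $i$ is the rotation by $\pi/2$ in the tangent planes. We write $\P_H$ for the $L^2$-projection onto the space $\Harm^1(M)$ of harmonic $1$-forms. The space $W^{-1,p}$ is the dual of $W^{1,p'}$, so $W^{-1,1}$ is the dual of the Lipschitz functions. We fix $n\ge1$ and degrees $d_1,\ldots,d_n\in\{\pm1\}$ with sum $\chi(M)$, and omit them from the notation. A \emph{configuration} is an $n$-tuple $\a=(a_1,\ldots,a_n)$ of distinct points of~$M$. We put $\omega_\a:=2\pi\sum_k d_k\delta_{a_k}$ and $M_\a:=M\setminus\{a_1,\ldots,a_n\}$.

The static theory is due to Ignat and Jerrard~\cite{IJ}. A \emph{canonical harmonic field} for $(\a,\xi)$ is a unit tangent field $u^*\in W^{1,1}$ such that
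\[
 \omega(u^*)=\omega_\a,\qquad \d^*j(u^*)=0,\qquad \P_Hj(u^*)=\xi .
\]
By \cite[Theorem~2.1]{IJ}, it exists exactly when $\xi$ belongs to a set $\LL(\a)\subseteq\Harm^1(M)$, which is a translate of a lattice independent of~$\a$. It is smooth in $M_\a$ and unique up to a constant rotation. As in~\cite{CS}, we single out one such field $u^*[\a,\xi]$ by prescribing its value at a fixed point $p_0$, away from all the vortices under consideration. The intrinsic renormalized energy
\[
 W^\intr(\a,\xi):=\lim_{\rho\to0}\bigg(\frac12\int_{M\setminus\bigcup_kB_\rho(a_k)}\abs{Du^*[\a,\xi]}^2\Vg-\pi n\abs{\log\rho}\bigg),
\]
where $B_\rho$ denotes a geodesic ball, is finite and continuous \cite[Proposition~2.4]{IJ}. Let $\gamma$ be the core energy, called $\iota_F$ in~\cite{IJ}.

\begin{known}[{\cite[Theorem~2.5]{IJ}}]\label{th:IJ}
Let $u_\eps$ be $H^1$ tangent fields with $F^\intr_\eps(u_\eps)\le\pi n\Le+C$. Along a subsequence, $\omega(u_\eps)$ converges in $W^{-1,1}$ to a measure $2\pi\sum_h q_h\delta_{b_h}$ with integer $q_h$ and $\sum_h\abs{q_h}\le n$. If this measure is $\omega_\a$ for a configuration~$\a$, then $\P_Hj(u_\eps)\to\xi\in\LL(\a)$ along a further subsequence. Whenever these two convergences hold,
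\[
 \liminf_{\eps\to0}\big(F^\intr_\eps(u_\eps)-\pi n\Le-n\gamma\big)\ge W^\intr(\a,\xi).
\]
\end{known}

In the extrinsic problem the renormalized energy also depends on a phase $\theta\in H^1(M)$:
\begin{gather*}
 W(\a,\xi,\theta):=W^\intr(\a,\xi)+\GG(\a,\xi,\theta),\\
 \GG(\a,\xi,\theta):=\frac12\int_M\Big(\abs{\d\theta}^2+\abs{\Sh(e^{i\theta}u^*[\a,\xi])}^2\Big)\Vg .
\end{gather*}
The phase is \emph{critical} if
\begin{equation}\label{EL}
 \partial_\theta\GG(\a,\xi,\theta)=\d^*\d\theta+\big(\Sh u_0,\,\Sh(iu_0)\big)=0,
 \qquad u_0:=e^{i\theta}u^*[\a,\xi].
\end{equation}
A critical phase belongs to $W^{2,q}(M)$ for all finite $q$, hence to $C^1(M)$. Following~\cite{CS}, we define $\nabla_\a W(\a,\xi,\theta)$ as the gradient at $\b=\a$ of $\b\mapsto W(\b,\Xi(\b),\theta)$, where $\Xi(\b)\in\LL(\b)$ is the smooth local branch with $\Xi(\a)=\xi$. In Section~\ref{sec:gradient} we prove that the branch exists, and that the gradient exists when $\theta$ is critical.

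Given a configuration $\a^0$, $\xi^0\in\LL(\a^0)$ and $\theta^0\in H^1(M)$, the $H^1$ tangent fields $u^0_\eps$ are called \emph{well-prepared} if
\begin{equation}\label{wp}
\begin{gathered}
 \abs{u^0_\eps}\le1,\qquad \omega(u^0_\eps)\to\omega_{\a^0}\quad\text{in }W^{-1,p}\text{ for some }p\in[1,2),\\
 F^\extr_\eps(u^0_\eps)-\pi n\Le-n\gamma\to W(\a^0,\xi^0,\theta^0).
\end{gathered}
\end{equation}

\begin{mainthm}\label{th:main}
Let $u_\eps$ solve~\eqref{flow} with well-prepared initial data. There exist $T^*\in(0,T)$, a subsequence $\eps\to0$, a curve of configurations $\a\in H^1(0,T^*;M^n)$, a curve $\xi\in H^1(0,T^*;\Harm^1(M))$, a non-increasing function $\varphi\colon[0,T^*]\to\R$ and a measurable map $\theta\colon(0,T^*)\to C^1(M)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $t\in[0,T^*]$ and $p\in(1,2)$,
\begin{gather*}
 \omega(u_\eps(t))\to\omega_{\a(t)}\ \text{ in }W^{-1,p},\qquad
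 \P_Hj(u_\eps(t))\to\xi(t)\in\LL(\a(t)),\\
 F^\extr_\eps(u_\eps(t))-\pi n\Le-n\gamma\to\varphi(t).
\end{gather*}
In particular $\a(0)=\a^0$ and $\varphi(0)=W(\a^0,\xi^0,\theta^0)$, and $\xi(0)=\xi^0$ when $\P_Hj(u^0_\eps)\to\xi^0$.
\item For a.e.~$t$, we have $\partial_\theta\GG(\a(t),\xi(t),\theta(t))=0$, the field $e^{i\theta(t)}u^*[\a(t),\xi(t)]$ is a cluster point of $u_\eps(t)$ in $L^2$, and
\begin{gather}
 -\varphi'(t)\ge\pi\abs{\a'(t)}^2, \label{velocity}\\
 -\varphi'(t)\ge\frac1\pi\abs{\nabla_\a W(\a(t),\xi(t),\theta(t))}^2,\qquad
 \varphi(t)\ge W(\a(t),\xi(t),\theta(t)). \label{slope}
\end{gather}
\end{enumerate}
\end{mainthm}

Averaging the two bounds on $-\varphi'$ gives the inequality stated in \cite[Theorem~1]{CS},
\[
 -\varphi'\ge\frac\pi2\abs{\a'}^2+\frac1{2\pi}\abs{\nabla_\a W(\a,\xi,\theta)}^2 .
\]

\begin{remark}
Our statement spells out two points that are implicit in \cite[Theorem~1]{CS}. The first is the passage to a subsequence, which is also made in the proof given there. The second is that the identity $\xi(0)=\xi^0$ needs $\P_Hj(u_\eps^0)\to\xi^0$. This is automatic in genus zero. In positive genus it does not follow from~\eqref{wp}. Indeed, for each $\xi\in\LL(\a^0)$ the function $W(\a^0,\xi,\cdot)$ takes all sufficiently large values, so the same data can be well-prepared for two different choices of~$\xi^0$. No other assertion of the theorem uses this condition.
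\end{remark}

The proof in~\cite{CS} follows the scheme of Sandier and Serfaty~\cite{SS} and builds on the study of the intrinsic flow in~\cite{CSintr}. From the latter it takes the velocity bound, which rests on a Riemannian version of the product estimate~\cite{SSprod}. It also takes the strong $W^{1,p}$-compactness of the fields and a representation of $\nabla W^\intr$ by boundary integrals. It then computes $\nabla_\a\GG$ by differentiating the canonical harmonic field with the help of the Green function.

We keep the scheme of~\cite{SS}, but use no result of~\cite{CS} or~\cite{CSintr}. Our main tool is the inner variation formula~\eqref{stress}. For displacements that are linear near the vortices it gives equipartition of the energy, and hence~\eqref{velocity}. For displacements that are constant near the vortices it gives the slope bound in~\eqref{slope}, for the following reason. In the frame of an isothermal chart, the equations of the canonical harmonic field do not contain the metric. Sliding this field rigidly near its vortices therefore produces another canonical harmonic field, up to a phase that is \emph{smooth across the vortices}. When $\theta$ is critical, such a phase has no effect at first order. So $\nabla_\a W$ is an inner variation, and it never has to be computed. Finally, a single stopping time controls the degrees, the harmonic part and the dissipation.

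Several of the devices are borrowed from earlier work. Displacing vortices by diffeomorphisms that are translations near the cores is an idea of~\cite{SS}. The localized energy identity and the stress-energy tensor are the tools of Jerrard and Soner~\cite{JSdyn} and Lin~\cite{Lin}. Chen and Sternberg~\cite{ChS} used them in conformal coordinates, for complex-valued maps on simply connected surfaces. Equipartition is well known in the plane~\cite{SSprod,KS}. The bound on the potential energy adapts a trick of del Pino and Felmer~\cite{dPF}. The convergence away from the vortices follows classical arguments~\cite{BBH,BMR}, and the removal of the phase in the energy lower bound comes from \cite[Section~10]{IJ}.

Section~\ref{sec:gradient} identifies $\nabla_\a W$ as an inner variation. Section~\ref{sec:dynamics} treats the equation at a fixed time and then proves Theorem~\ref{th:main}.

\section{The gradient of the renormalized energy}\label{sec:gradient}

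\subsection{Inner variations in isothermal coordinates}

Each point of $M$ is the origin of positively oriented coordinates $x=(x^1,x^2)$ in which
\begin{equation}\label{chart}
 g=e^{2\lambda}\abs{\d x}^2,\qquad \lambda(0)=0,\qquad\nabla\lambda(0)=0.
\end{equation}
To see this, take any isothermal coordinate $z$ centred at the point. Let $P(z)$ be a complex affine function whose real part is the first-order Taylor polynomial of the conformal exponent, and set $x^1+ix^2:=\int_0^ze^{P}$. An \emph{adapted disc} is a disc $\{\abs x<r\}$ whose closure lies in such a chart. In a chart, $\nabla$, $\div$, $\Delta$ and the dot product are Euclidean, and $1$-forms are identified with their components.

The unit field $\tau:=e^{-\lambda}\partial_1$ satisfies $D\tau=A\,i\tau$ with $A=\star\d\lambda$. Hence $\d A=-\kappa\Vg$ and $\d^*A=0$. Write $u=w\tau$ with $w$ complex-valued, and let $j(w):=(\d w,iw)$. Then $Du=(\d w+iAw)\tau$, so that
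\begin{gather}
 j(u)=j(w)+\abs w^2A,\qquad \omega(u)=\d j(w)+\d\big((\abs w^2-1)A\big),\label{jw}\\
 e_\eps(u)\Vg=\Big(\tfrac12\abs{\nabla w}^2+A\cdot j(w)+Q(x,w)+e^{2\lambda}V_\eps(w)\Big)\d x. \label{ew}
\end{gather}
Here $Q(x,w):=\frac12\abs A^2\abs w^2+\frac12e^{2\lambda}\abs{\Sh(w\tau)}^2$ is smooth and non-negative.

Given a configuration $\a$, choose adapted discs $U_k$ centred at the points~$a_k$, with disjoint closures that avoid~$p_0$. Let $U:=\bigcup_kU_k$. If $X\in C^\infty_c(U;\R^2)$ is small in $C^1$, then $\Phi(x):=x+X(x)$ is a diffeomorphism of each disc, which we extend by the identity. We define
\[
 u^X:=(w\circ\Phi^{-1})\,\tau\ \text{ in }U,\qquad u^X:=u\ \text{ in }M\setminus U.
\]
With $J:=\det\nabla\Phi$, the pull-back of $e_\eps(u^X)\Vg$ by $\Phi$ has density
\begin{equation}\label{pullback}
 J\Big(\tfrac12\abs{\nabla w\,(\nabla\Phi)^{-1}}^2+\big((\nabla\Phi)^{-1}A\circ\Phi\big)\cdot j(w)
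 +Q(\Phi,w)+e^{2\lambda\circ\Phi}V_\eps(w)\Big).
\end{equation}
The part of the first three terms that is linear in $X$ integrates to
\begin{equation}\label{Lambda}
\begin{split}
 \Lambda(u;X):={}&\int_U\sum_{l,m}\Big(\tfrac12\abs{\nabla w}^2\delta_{lm}-(\partial_lw,\partial_mw)\Big)\partial_lX^m\,\d x\\
 &+\int_U\big(Y_X\cdot j(w)+Q\div X+X\cdot\nabla_xQ\big)\,\d x,
\end{split}
\end{equation}
where $Y_X:=A\div X+(X\cdot\nabla)A-(A\cdot\nabla)X$ is smooth and compactly supported.

Now let $u\in H^2$, and let $f:=-\Delta_gu+\Sh^2u+\eps^{-2}(\abs u^2-1)u$ be the $L^2$-gradient of $F_\eps^\extr$ at~$u$. We differentiate $F_\eps^\extr(u^{sX})$ at $s=0$, once by~\eqref{pullback} and once by the chain rule. For every $X\in C_c^\infty(U;\R^2)$ this gives
\begin{equation}\label{stress}
 \Lambda(u;X)+\int_U\div(e^{2\lambda}X)\,V_\eps(w)\,\d x=-\int_U\big(f,\,(X\cdot\nabla w)\tau\big)\Vg .
\end{equation}

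\subsection{Displacing the vortices}

Fix $\zeta\in C_c^\infty(U)$ equal to $1$ near every~$a_k$. For $v=(v_1,\ldots,v_n)\in(\R^2)^n$, let $X_v:=\zeta v_k$ in~$U_k$. For small $v$, the associated diffeomorphism $\Phi_v$ is a translation near each~$a_k$. It sends $\a$ to the configuration $\b=\b(v)$ with coordinates~$v$. By~\eqref{chart}, we may identify $v$ isometrically with a tangent vector to $M^n$ at~$\a$.

\begin{lemma}\label{lem:move}
Let $\xi\in\LL(\a)$ and $u^*:=u^*[\a,\xi]$. For small $v$ there are $\Xi(\b)\in\LL(\b)$, smooth in~$\b$, and a function $\beta_v(x)$, jointly smooth in $v$ and $x\in M$, such that $\Xi(\a)=\xi$, $\beta_0=0$ and
\[
 u^*[\b,\Xi(\b)]=e^{i\beta_v}\,(u^*)^{X_v}.
\]
Moreover, $\abs{Du^*}\le C/\dist(\cdot,a_k)$ near~$a_k$.
\end{lemma}

Distinct points of $\LL(\b)$ are uniformly separated, so $\Xi$ is locally the only continuous branch through $(\a,\xi)$.

\begin{proof}
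Write $u^*=w^*\tau$ in $U_k$. By~\eqref{jw} and $\d^*A=0$, the equations $\omega(u^*)=\omega_\a$ and $\d^*j(u^*)=0$ are equivalent there to
\begin{equation}\label{flat}
 \d j(w^*)=2\pi d_k\delta_0,\qquad\div j(w^*)=0.
\end{equation}
Thus $j(w^*)-d_k\,\d\arg x$ is closed and co-closed, hence smooth. This gives the bound on $Du^*$.

Let $\tilde u:=(u^*)^{X_v}$. A translation changes~\eqref{flat} only by moving the Dirac mass. So $\omega(\tilde u)=2\pi d_k\delta_{b_k}$ and $\d^*j(\tilde u)=0$ in a neighbourhood of $a_k$ that does not depend on~$v$. Outside slightly smaller neighbourhoods, $\tilde u$ is a unit field that is smooth in $(v,x)$, and so its vorticity vanishes. Therefore $\omega(\tilde u)=\omega_\b$, and $\d^*j(\tilde u)$ is a smooth function of $(v,x)$ that has zero mean on $M$ and vanishes for $v=0$. Define $\beta_v$ by
\[
 \d^*\d\beta_v=-\d^*j(\tilde u),\qquad\beta_v(p_0)=0.
\]
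It is smooth in $(v,x)$ by elliptic regularity. Since $j(e^{i\beta_v}\tilde u)=j(\tilde u)+\d\beta_v$, the field $e^{i\beta_v}\tilde u$ is canonical harmonic, with the right value at~$p_0$. Its harmonic part is $\Xi(\b):=\P_Hj(\tilde u)$. For any smooth $1$-form~$\alpha$,
\[
 \int_Uj(\tilde u)\wedge\alpha=\int_Uj(w^*)\wedge\Phi_v^*\alpha+\int_UA\wedge\alpha
\]
is smooth in~$v$, and $j(\tilde u)=j(u^*)$ outside $U$. Hence $\Xi$ is smooth.
\end{proof}

\begin{prop}\label{prop:gradient}
Let $\theta$ be a critical point of $\GG(\a,\xi,\cdot)$ and let $u_0:=e^{i\theta}u^*[\a,\xi]$. Then $\b\mapsto W(\b,\Xi(\b),\theta)$ is differentiable at~$\a$, and
\[
 \big(\nabla_\a W(\a,\xi,\theta),\,v\big)=\Lambda(u_0;X_v)\qquad\text{for all }v.
\]
\end{prop}

The right-hand side is well defined, because $\nabla X_v=0$ near the vortices and $j(u_0)\in L^1$.

\begin{proof}
By Lemma~\ref{lem:move},
\[
 u_0^{X_v}=e^{i\theta_v}u^*[\b,\Xi(\b)],\qquad\theta_v:=\theta\circ\Phi_v^{-1}-\beta_v\in C^1(M).
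\]
As $\theta\in H^2$, we have $\norm{\theta_v-\theta}_{H^1}=O(\abs v)$. By~\eqref{EL} and dominated convergence, $\partial_\theta\GG(\b,\Xi(\b),\theta)\to0$ in $L^2$ as $v\to0$. Taylor's formula in the phase then gives
\begin{equation}\label{phasefree}
 W(\b,\Xi(\b),\theta_v)-W(\b,\Xi(\b),\theta)=o(\abs v)+O(\norm{\theta_v-\theta}_{H^1}^2)=o(\abs v).
\end{equation}

For any canonical harmonic field $u^*$ and any $\psi\in C^1(M)$, we have
\[
 \abs{D(e^{i\psi}u^*)}^2=\abs{Du^*}^2+2(j(u^*),\d\psi)+\abs{\d\psi}^2.
\]
The middle term is integrable and has zero integral. Since $V_\eps$ vanishes on unit fields, it follows that
\begin{equation}\label{Wlimit}
 W(\b,\Xi(\b),\theta_v)=\lim_{\rho\to0}\bigg(\int_{M\setminus\bigcup_kB_\rho(b_k)}e_\eps(u_0^{X_v})\Vg-\pi n\abs{\log\rho}\bigg).
\end{equation}
By~\eqref{chart}, $\lambda(v_k)=O(\abs v^2)$. Hence both $B_\rho(b_k)$ and $\Phi_v(B_\rho(a_k))$ lie between two Euclidean discs centred at~$v_k$, of radii $\rho(1\pm C(\abs v^2+\rho))$. Between these discs the energy density is $O(\rho^{-2})$, by Lemma~\ref{lem:move}. So replacing $B_\rho(b_k)$ by $\Phi_v(B_\rho(a_k))$ in~\eqref{Wlimit} makes an error $O(\abs v^2+\rho)$.

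We now change variables by $\Phi_v$ and subtract the same expression for $v=0$. Near the vortices $\nabla\Phi_v$ is the identity, so the non-integrable first term of~\eqref{pullback} cancels exactly. What remains is a combination of fixed integrable functions, with coefficients that are smooth in~$v$. Letting $\rho\to0$ and expanding in~$v$, we obtain
\[
 W(\b,\Xi(\b),\theta_v)-W(\a,\xi,\theta)=\Lambda(u_0;X_v)+O(\abs v^2).
\]
Together with~\eqref{phasefree}, this proves the proposition.
\end{proof}

\section{Dynamics of the vortices}\label{sec:dynamics}

\subsection{Analysis at a fixed time}

In this subsection $\a$ is a configuration and $u_\eps$ is a sequence of $H^1$ tangent fields such that
\begin{equation}\label{hyp}
 \abs{u_\eps}\le1,\qquad F^\extr_\eps(u_\eps)\le\pi n\Le+C,\qquad\omega(u_\eps)\to\omega_\a\ \text{ in }W^{-1,1}.
\end{equation}
Besides Theorem~\ref{th:IJ}, we need two static facts about the planar energy.

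\begin{known}\label{th:plane}
Let $\Omega\subseteq\R^2$ be a disc centred at $0$, and let $w_\eps\in H^1(\Omega;\mathbb C)$ satisfy
$G_\eps(w_\eps):=\int_\Omega\big(\frac12\abs{\nabla w_\eps}^2+V_\eps(w_\eps)\big)\d x\le C\Le$.
\begin{enumerate}[label=(\alph*)]
\item The forms $\d j(w_\eps)=2\det\nabla w_\eps\,\d x$ are precompact in the dual of $C_c^{0,\alpha}(\Omega)$, for each $\alpha\in(0,1]$ \emph{(Jerrard and Soner~\cite{JSjac})}.
\item If $\d j(w_\eps)\to\pm2\pi\delta_0$ in the dual of the Lipschitz functions that vanish on $\partial\Omega$, then $\liminf_{\eps\to0}\big(G_\eps(w_\eps)-\pi\Le\big)>-\infty$ \emph{(see \cite[Theorem~4.1]{AP})}.
\end{enumerate}
\end{known}

\begin{lemma}\label{lem:conc}
Assume~\eqref{hyp}. Then $\omega(u_\eps)\to\omega_\a$ in $W^{-1,p}$ for all $p\in(1,2)$. Moreover, $V_\eps(u_\eps)$ is bounded in $L^1(M)$, $e_\eps(u_\eps)$ is bounded in $L^1_{\mathrm{loc}}(M_\a)$, and
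\[
 \frac{e_\eps(u_\eps)}{\Le}\Vg\rightharpoonup\pi\sum_k\delta_{a_k}\qquad\text{as measures.}
\]
\end{lemma}

\begin{proof}
In any adapted disc, $G_\eps(w_\eps)\le C\Le$ and $(\abs{w_\eps}^2-1)A\to0$ in~$L^2$. The first claim follows from~\eqref{jw}, Theorem~\ref{th:plane}(a), a partition of unity and the embedding $W^{1,p'}\subseteq C^{0,1-2/p'}$.

Let $h$ be the harmonic function in $U_k$ that equals $\lambda$ on $\partial U_k$. In this proof only, we rotate $\tau$ by minus the harmonic conjugate of~$h$. Then \eqref{jw} and~\eqref{ew} hold with $A=\star\d(\lambda-h)$, and
\[
 \int_{U_k}A\cdot j(w_\eps)\,\d x=-\int_{U_k}(\lambda-h)\,\d j(w_\eps).
\]
This is bounded, since $\d j(w_\eps)\to2\pi d_k\delta_0$ in the sense of Theorem~\ref{th:plane}(b). Choose $c>0$ with $c^{-2}\le\frac12\min_{\overline U_k}e^{2\lambda}$. By~\eqref{ew} and Theorem~\ref{th:plane}(b),
\[
 \int_{U_k}\Big(e_\eps(u_\eps)-\tfrac12V_\eps(u_\eps)\Big)\Vg\ge G_{c\eps}(w_\eps)-C\ge\pi\Le-C .
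\]
We sum over $k$ and compare with~\eqref{hyp}. This shows that $\int_{M\setminus U}e_\eps(u_\eps)\Vg$ and $\int_UV_\eps(u_\eps)\Vg$ are bounded, and that each $U_k$ carries energy $\pi\Le+O(1)$. The discs can be taken arbitrarily small, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:static}
Assume~\eqref{hyp} and $\P_Hj(u_\eps)\to\xi\in\LL(\a)$. Suppose that $u_\eps\in H^2$ solves
\begin{equation}\label{inhom}
 -\Delta_gu_\eps+\Sh^2u_\eps+\frac1{\eps^2}(\abs{u_\eps}^2-1)u_\eps=f_\eps,\qquad\text{where } f_\eps\to0\text{ in }L^2 .
\end{equation}
Then, for every continuous tangent field $Z$,
\begin{equation}\label{equi}
 \frac1{\Le}\int_M\abs{D_Zu_\eps}^2\Vg\to\pi\sum_k\abs{Z(a_k)}^2 .
\end{equation}
Moreover, there are a critical point $\theta$ of $\GG(\a,\xi,\cdot)$ and a subsequence along which $u_\eps\to e^{i\theta}u^*[\a,\xi]$ in $L^2$ and
\begin{align}
 W(\a,\xi,\theta)&\le\liminf_{\eps\to0}\big(F_\eps^\extr(u_\eps)-\pi n\Le-n\gamma\big),\label{liminfW}\\
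 \abs{\nabla_\a W(\a,\xi,\theta)}^2&\le\pi\liminf_{\eps\to0}\Le\,\norm{f_\eps}_{L^2}^2 .\label{liminfgrad}
\end{align}
\end{prop}

\begin{proof}
\setcounter{step}{0}
We write $u^*:=u^*[\a,\xi]$ and $j_\eps:=j(u_\eps)$.

\begin{step}[Equipartition]
In~\eqref{stress}, take $X=\zeta(x)Bx$ in $U_k$ and $X=0$ in the other discs, where $B$ is a constant matrix. By Lemma~\ref{lem:conc} and the Cauchy-Schwarz inequality, all terms are $O(\Le^{1/2})$ except possibly the first integral in~\eqref{Lambda}. The energy in $U_k\cap\{\zeta\ne1\}$ is bounded. As $B$ is arbitrary,
\[
 \int_{U_k}\Big(\tfrac12\abs{\nabla w_\eps}^2\delta_{lm}-(\partial_lw_\eps,\partial_mw_\eps)\Big)\d x=O(\Le^{1/2})\qquad\text{for all }l,m.
\]
By Lemma~\ref{lem:conc} and~\eqref{ew}, $\frac12\abs{\nabla w_\eps}^2\d x/\Le\rightharpoonup\pi\delta_0$. Hence
\begin{equation}\label{equiw}
 \frac{(\partial_lw_\eps,\partial_mw_\eps)}{\Le}\,\d x\rightharpoonup\pi\,\delta_{lm}\,\delta_0\qquad\text{in }U_k.
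\end{equation}
This implies~\eqref{equi}, because $\lambda(0)=0$ and $D_Zu_\eps-(Z\cdot\nabla w_\eps)\tau$ is bounded.
\end{step}

\begin{step}[The limit field]
By Lemma~\ref{lem:conc}, along a subsequence $u_\eps$ converges to a unit field $u_0$ weakly in $H^1_{\mathrm{loc}}(M_\a)$, almost everywhere, and in $L^2(M)$. Testing~\eqref{inhom} with $\psi\,iu_\eps$, for arbitrary smooth~$\psi$, gives
\begin{equation}\label{divj}
 \d^*j_\eps=(f_\eps-\Sh^2u_\eps,\,iu_\eps)\to-\big(\Sh u_0,\Sh(iu_0)\big)\qquad\text{in }L^2(M).
\end{equation}
The limit is bounded and has zero mean. It therefore equals $\d^*\d\theta$ for some $\theta\in C^1(M)\cap H^2(M)$. Now $\d j_\eps$, $\d^*j_\eps$ and $\P_Hj_\eps$ converge to the corresponding quantities for $j(u^*)+\d\theta$. Applying the Hodge decomposition to test forms, we deduce that
\begin{equation}\label{convj}
 j_\eps\to j(u^*)+\d\theta\qquad\text{as distributions on }M.
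\end{equation}
On the other hand, $j_\eps\rightharpoonup j(u_0)$ in $L^2_{\mathrm{loc}}(M_\a)$. So if we write $u_0=\sigma e^{i\theta}u^*$, with $\sigma\in H^1_{\mathrm{loc}}(M_\a;\mathbb S^1)$, then $\d\sigma=i\sigma j(\sigma)=0$. Since $M_\a$ is connected, $\sigma$ is constant, and we absorb it into~$\theta$. Thus $u_0=e^{i\theta}u^*$, and $\theta$ satisfies~\eqref{EL}.
\end{step}

\begin{step}[Proof of~\eqref{liminfW}]
We have
\[
 F_\eps^\extr(u_\eps)=F_\eps^\intr(e^{-i\theta}u_\eps)
 +\int_M\Big((j_\eps,\d\theta)-\tfrac12\abs{u_\eps}^2\abs{\d\theta}^2+\tfrac12\abs{\Sh u_\eps}^2\Big)\Vg .
\]
By~\eqref{divj}, $\int_M(j_\eps,\d\theta)\Vg\to\int_M\abs{\d\theta}^2\Vg$. So the last integral tends to $\GG(\a,\xi,\theta)$. Next, $j(e^{-i\theta}u_\eps)-j_\eps=-\abs{u_\eps}^2\d\theta$ tends in $L^2$ to an exact form. Hence the vorticity and the harmonic part of $e^{-i\theta}u_\eps$ still converge to $\omega_\a$ and~$\xi$. Theorem~\ref{th:IJ}, applied to these fields, gives~\eqref{liminfW}.
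\end{step}

\begin{step}[Strong convergence away from the vortices]
We claim that
\begin{equation}\label{strong}
 u_\eps\to u_0\ \text{ in }H^1_{\mathrm{loc}}(M_\a),\qquad V_\eps(u_\eps)\to0\ \text{ in }L^1_{\mathrm{loc}}(M_\a).
\end{equation}

We first show that $\rho_\eps:=\abs{u_\eps}\to1$ locally uniformly in $M_\a$. Otherwise, along a subsequence, $\rho_\eps(x_\eps)\le c<1$ at points $x_\eps\to x_*\in M_\a$. In a small adapted disc centred at $x_*$ the energy is bounded, so~\eqref{inhom} reads
\[
 -\Delta w_\eps+\eps^{-2}e^{2\lambda}(\abs{w_\eps}^2-1)w_\eps=R_\eps,\qquad\norm{R_\eps}_{L^2}\le C .
\]
The maps $y\mapsto w_\eps(x_\eps+\eps y)$ are bounded by~$1$ and solve the rescaled equation, whose right-hand side is $O(\eps)$ in~$L^2$. They are therefore bounded in $H^2_{\mathrm{loc}}(\R^2)$. A subsequence converges locally uniformly to a solution $\hat w$ of $\Delta\hat w=(\abs{\hat w}^2-1)\hat w$ in $\R^2$, with finite energy and $\abs{\hat w(0)}\le c$. Apply the Euclidean version of~\eqref{stress}, in which $\lambda$, $A$, $Q$ and $f$ vanish, with $X=\eta(y/R)\,y$. Here $\eta$ is a cut-off function equal to $1$ on the unit disc. The first integrand in~\eqref{Lambda} is zero for $\abs y<R$, and so
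\[
 2\int_{\abs y<R}V_1(\hat w)\,\d y\le C\int_{\abs y\ge R}\big(\abs{\nabla\hat w}^2+V_1(\hat w)\big)\d y\to0\qquad\text{as }R\to\infty.
\]
Thus $\abs{\hat w}\equiv1$, a contradiction.

On a disc $\Omega\Subset M_\a$ we may now write $u_\eps=\rho_\eps e^{i\phi_\eps}u_0$ with $\phi_\eps\in H^1(\Omega)$. Set $\alpha_\eps:=j(u_0)+\d\phi_\eps$, so that
\[
 Du_\eps=(\d\rho_\eps+i\rho_\eps\alpha_\eps)\,e^{i\phi_\eps}u_0,\qquad j_\eps=\rho_\eps^2\alpha_\eps .
\]
The forms $\d\rho_\eps$ and $\alpha_\eps$ are bounded in $L^2(\Omega)$, and $\d\phi_\eps\rightharpoonup0$. Let $0\le\eta\in C_c^\infty(\Omega)$. Testing~\eqref{inhom} with $\eta(1-\rho_\eps)u_\eps/\rho_\eps$ gives
\begin{multline*}
 \int_\Omega\eta\Big(\abs{\d\rho_\eps}^2+\frac{\rho_\eps(1+\rho_\eps)(1-\rho_\eps)^2}{\eps^2}\Big)\Vg\\
 =\int_\Omega(1-\rho_\eps)\Big((\d\rho_\eps,\d\eta)+\eta\rho_\eps\abs{\alpha_\eps}^2
 -\eta\Big(f_\eps-\Sh^2u_\eps,\frac{u_\eps}{\rho_\eps}\Big)\Big)\Vg\to0 .
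\end{multline*}
If $\bar\phi_\eps$ is the mean of $\phi_\eps$ over $\Omega$, then $\phi_\eps-\bar\phi_\eps\to0$ in $L^2(\Omega)$. By~\eqref{divj},
\[
 \int_\Omega\eta\,(j_\eps,\d\phi_\eps)\Vg=\int_\Omega(\phi_\eps-\bar\phi_\eps)\big(\eta\,\d^*j_\eps-(j_\eps,\d\eta)\big)\Vg\to0 .
\]
The left-hand side equals $\int_\Omega\eta\rho_\eps^2\abs{\d\phi_\eps}^2\Vg+o(1)$. So $\d\rho_\eps$, $\d\phi_\eps$ and $(1-\rho_\eps)/\eps$ tend to zero in $L^2_{\mathrm{loc}}(\Omega)$, which proves~\eqref{strong}.
\end{step}

\begin{step}[Proof of~\eqref{liminfgrad}]
We pass to the limit in~\eqref{stress} with $X=X_v$. The first integral in~\eqref{Lambda} converges by~\eqref{strong}, as $\nabla X_v$ is supported away from the vortices. The second converges by~\eqref{convj}, \eqref{jw} and the $L^2$-convergence of~$u_\eps$. Hence $\Lambda(u_\eps;X_v)\to\Lambda(u_0;X_v)$.

The function $\div(e^{2\lambda}X_v)$ is continuous and, by~\eqref{chart}, vanishes at each~$a_k$. Since $V_\eps(u_\eps)$ is bounded in $L^1(M)$ and tends to zero in $L^1_{\mathrm{loc}}(M_\a)$, the potential term in~\eqref{stress} tends to zero. By Proposition~\ref{prop:gradient}, the Cauchy-Schwarz inequality and~\eqref{equiw},
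\[
\begin{split}
 \big(\nabla_\a W(\a,\xi,\theta),v\big)&=-\lim_{\eps\to0}\int_U\big(f_\eps,(X_v\cdot\nabla w_\eps)\tau\big)\Vg\\
 &\le\abs v\,\liminf_{\eps\to0}\,(\pi\Le)^{1/2}\norm{f_\eps}_{L^2}
\end{split}
\]
for every $v\neq0$. This is~\eqref{liminfgrad}.\qedhere
\end{step}
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\setcounter{step}{0}

By standard parabolic theory, $u_\eps$ belongs to $C([0,T];H^1)$ and is smooth for $t>0$. The maximum principle, applied to $\abs{u_\eps}^2$, gives $\abs{u_\eps}\le1$. Set
\[
 E_\eps(t):=F_\eps^\extr(u_\eps(t))-\pi n\Le-n\gamma,\qquad
 \mu_\eps(t):=\frac{e_\eps(u_\eps(t))}{\Le}\Vg,
\]
and $f_\eps:=-\partial_tu_\eps/\Le$, so that $u_\eps(t)$ solves the equation in~\eqref{inhom}. For $\psi\in C^\infty(M)$, with Riemannian gradient $\nabla_g\psi$, an integration by parts gives
\begin{equation}\label{local}
 \frac{\d}{\d t}\int_M\psi\,\d\mu_\eps
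 =-\int_M\psi\abs{f_\eps}^2\Vg+\int_M\big(f_\eps,D_{\nabla_g\psi}u_\eps\big)\Vg .
\end{equation}
The choice $\psi=1$ shows that
\begin{equation}\label{dissipation}
 -E_\eps'(t)=\Le\,\norm{f_\eps(t)}_{L^2}^2 .
\end{equation}
In particular, the energy bound in~\eqref{hyp} holds uniformly in time. For $s\le t$, \eqref{local}, \eqref{dissipation} and the Cauchy-Schwarz inequality yield
\begin{multline}\label{key}
 \bigg|\int_M\psi\,\d\big(\mu_\eps(t)-\mu_\eps(s)\big)\bigg|
 \le\norm\psi_{L^\infty}\frac{E_\eps(s)-E_\eps(t)}{\Le}\\
 +\big(E_\eps(s)-E_\eps(t)\big)^{1/2}\bigg(\int_s^t\!\!\int_M\frac{\abs{D_{\nabla_g\psi}u_\eps}^2}{\Le}\Vg\,\d t'\bigg)^{1/2}.
\end{multline}
The last factor is at most $C_\psi(t-s)^{1/2}$.

\begin{step}[A stopping time]
By Theorem~\ref{th:IJ}, along a subsequence $\P_Hj(u_\eps^0)\to\bar\xi\in\LL(\a^0)$. Let $\Xi$ be the branch through $(\a^0,\bar\xi)$. Let $\ell$ be the least distance between distinct points of $\LL(\a^0)$, with $\ell=+\infty$ in genus zero. Choose $r>0$ so small that the balls $B_r(a_k^0)$ have disjoint closures avoiding~$p_0$, and that $\Xi$ is smooth, with $\norm{\Xi-\bar\xi}<\ell/2$, near the closure of $\UU:=\prod_kB_r(a_k^0)$.

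Next choose $\delta_*\in(0,\ell/2)$ with the following property: every measure $2\pi\sum_hq_h\delta_{b_h}$ with integer $q_h$ and $\sum_h\abs{q_h}\le n$, at distance at most $\delta_*$ from $\omega_{\a^0}$ in $W^{-1,1}$, equals $\omega_\b$ for some $\b\in\UU$. Any small $\delta_*$ will do. Indeed, testing with $(r-\dist(\cdot,a_k^0))^+$ shows that each of the $n$ balls contains an atom with the sign of~$d_k$.

The function
\[
 N_\eps(t):=\norm{\omega(u_\eps(t))-\omega_{\a^0}}_{W^{-1,1}}+\norm{\P_Hj(u_\eps(t))-\bar\xi}
\]
is continuous, and $N_\eps(0)\to0$. For small $\eps$, let $T_\eps$ be the largest $t\le T$ such that $N_\eps\le\delta_*$ on $[0,t]$. Take any times $t_\eps\in[0,T_\eps]$. By Theorem~\ref{th:IJ}, Lemma~\ref{lem:conc} and the choice of~$\delta_*$, every subsequence has a further subsequence along which, for some $\b\in\UU$,
\begin{equation}\label{cluster}
\begin{gathered}
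 \omega(u_\eps(t_\eps))\to\omega_\b\ \text{ in }W^{-1,p}\text{ for all }p\in[1,2),\qquad
 \P_Hj(u_\eps(t_\eps))\to\Xi(\b),\\
 \mu_\eps(t_\eps)\rightharpoonup\pi\sum_k\delta_{b_k},\qquad
 \liminf_{\eps\to0}E_\eps(t_\eps)\ge W^\intr(\b,\Xi(\b))>-\infty .
\end{gathered}
\end{equation}
Here the limit of the harmonic parts must be $\Xi(\b)$, since it lies in $\LL(\b)$ at distance less than $\ell$ from $\Xi(\b)$.

Taking $t_\eps=T_\eps$, we see that $E_\eps(0)-E_\eps(T_\eps)$ is bounded. Suppose that $T_\eps\to0$ along a subsequence. By~\eqref{key}, $\mu_\eps(T_\eps)$ then has the same limit as $\mu_\eps(0)$. This forces $\b=\a^0$ in~\eqref{cluster}, so $N_\eps(T_\eps)\to0$. But $N_\eps(T_\eps)=\delta_*$ whenever $T_\eps<T$, a contradiction. We may therefore fix $T^*\in(0,\liminf_{\eps\to0}T_\eps)$.
\end{step}

\begin{step}[The limit curves]
The functions $E_\eps$ are non-increasing and uniformly bounded on $[0,T^*]$. By~\eqref{dissipation}, $f_\eps\to0$ in $L^2(M\times(0,T^*))$. Using Helly's theorem and a diagonal argument, we extract a subsequence such that:
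\begin{itemize}
\item $E_\eps(t)\to\varphi(t)$ for every $t\in[0,T^*]$, with $\varphi$ non-increasing;
\item $f_\eps(t)\to0$ in $L^2(M)$ for a.e.~$t$;
\item $\mu_\eps(t)$ converges for every rational~$t$.
\end{itemize}
By~\eqref{key}, $\mu_\eps(t)$ then converges for every $t\in[0,T^*]$. By~\eqref{cluster}, its limit is $\pi\sum_k\delta_{a_k(t)}$ for a unique $\a(t)\in\UU$. This identifies the configuration $\b$ in~\eqref{cluster} for $t_\eps=t$. So statement~(i) holds, with $\xi(t):=\Xi(\a(t))$.
\end{step}

\begin{step}[Proof of~\eqref{velocity}]
For a.e.~$t$, \eqref{equi} applies to $u_\eps(t)$. By dominated convergence, \eqref{key} becomes
\begin{multline}\label{keylimit}
 \pi\Big|\sum_k\big(\psi(a_k(t))-\psi(a_k(s))\big)\Big|\\
 \le\big(\varphi(s)-\varphi(t)\big)^{1/2}\bigg(\pi\int_s^t\sum_k\abs{\nabla_g\psi(a_k(t'))}^2\,\d t'\bigg)^{1/2}.
\end{multline}
Let $\psi$ be a coordinate function of $\R^3$ on one of the balls $B_r(a_k^0)$, and zero on the others. We obtain
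\[
 \abs{\a(t)-\a(s)}^2\le C(t-s)\big(\varphi(s)-\varphi(t)\big).
\]
Hence $\sum_h\abs{\a(t_h)-\a(t_{h-1})}^2/(t_h-t_{h-1})$ is bounded over all partitions of $[0,T^*]$. By F.~Riesz's criterion $\a\in H^1$, and so $\xi=\Xi\circ\a\in H^1$.

At a time $s$ where $\a$ and $\varphi$ are differentiable, choose $\psi$ with $\nabla_g\psi(a_k(s))=a_k'(s)$ for all~$k$. Dividing~\eqref{keylimit} by $t-s$ and letting $t\downarrow s$ gives
\[
 \pi\abs{\a'(s)}^2\le\big(-\varphi'(s)\big)^{1/2}\big(\pi\abs{\a'(s)}^2\big)^{1/2},
\]
which is~\eqref{velocity}.
\end{step}

\begin{step}[Proof of~\eqref{slope} and choice of the phase]
Let $m(t):=\liminf_{\eps\to0}\Le\,\norm{f_\eps(t)}_{L^2}^2$. By~\eqref{dissipation} and Fatou's lemma, $\int_s^tm\le\varphi(s)-\varphi(t)$ for all $s\le t$. Hence $m\le-\varphi'$ almost everywhere.

Let $\Sigma$ be the set of pairs $(t,\vartheta)\in(0,T^*)\times C^1(M)$ such that $\varphi'(t)$ exists, $\partial_\theta\GG(\a(t),\xi(t),\vartheta)=0$, the two inequalities~\eqref{slope} hold with $\vartheta$ in place of $\theta(t)$, and
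\[
 \liminf_{\eps\to0}\,\norm{u_\eps(t)-e^{i\vartheta}u^*[\a(t),\xi(t)]}_{L^2}=0 .
\]
For a.e.~$t$, we apply Proposition~\ref{prop:static} to a subsequence of $u_\eps(t)$ that realizes $m(t)$. It provides a $\vartheta$ with $(t,\vartheta)\in\Sigma$.

The set $\Sigma$ is Borel. Indeed, $\b\mapsto u^*[\b,\Xi(\b)]$ is continuous in $L^2$ by Lemma~\ref{lem:move}. So criticality is a closed condition, and $W(\b,\Xi(\b),\vartheta)$ is continuous in $(\b,\vartheta)$. On the critical set, $\nabla_\a W$ is a pointwise limit of continuous difference quotients. Finally, the displayed lower limit is taken over a sequence of continuous functions of $(t,\vartheta)$.

By the Jankov-von Neumann theorem \cite[Theorems~18.1 and~21.10]{Kechris}, a Borel subset of a product of two Polish spaces admits a universally measurable selection over its projection onto the first factor. We thus obtain a measurable map $\theta\colon(0,T^*)\to C^1(M)$ with $(t,\theta(t))\in\Sigma$ for a.e.~$t$. This proves statement~(ii), and the theorem.\qed
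\end{step}

\end{document}
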